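\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Xts}{X_{\triangle\square}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[A Cartan--Hadamard theorem in all dimensions]{Weakly Modular Graphs and a\\ Cartan--Hadamard Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalopin, Chepoi, Hirai, and Osajda proved that the universal cover of the triangle-square complex of a locally weakly modular graph has a weakly modular $1$--skeleton. We strengthen the conclusion of this theorem. If the degrees are at most $\Delta$, then every Rips complex $P_r$ of the cover is null-homotopic in $P_{Cr}$, and it maps with displacement at most $Cr$ into one fixed complex of dimension at most $\Delta$. The constant $C$ depends only on $\Delta$. The degree can be replaced by a smaller invariant, the rank, and the dimension bound is then sharp. The proof rests on a tree-decomposition of weakly modular graphs into parts of smaller rank. We show that groups acting geometrically on weakly modular graphs are of type $F_\infty$, have bounded free abelian rank, and contain no coarsely embedded expanders. We also show that the diagonal extension proposed by the four authors need not terminate, which answers one of their questions in the negative.
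\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}
This paper concerns the higher-dimensional topology of weakly modular graphs. Let $u,v,w$ be vertices of a connected graph with $v\ne w$ and $d(u,v)=d(u,w)=k\ge2$. The graph is \emph{weakly modular} if $v$ and $w$ have a common neighbor at distance $k-1$ from $u$ in each of the following situations:
\begin{itemize}
\item[(TC)] $v$ and $w$ are adjacent;
\item[(QC)] $v$ and $w$ are nonadjacent and have a common neighbor at distance $k+1$ from $u$.
\end{itemize}
It is \emph{locally weakly modular} if this is required only for $k=2$. The \emph{triangle-square complex} $\Xts(H)$ of a graph $H$ is obtained by filling its triangles and induced $4$--cycles. Our starting point is the local-to-global theorem of Chalopin, Chepoi, Hirai, and Osajda.

\begin{theorem}[{\cite[Theorem 3.1]{CCHO}}]\label{t:ccho}
If $H$ is locally weakly modular, then the $1$--skeleton $\widetilde H$ of the universal cover of $\Xts(H)$ is weakly modular.
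\end{theorem}

The classical Cartan--Hadamard theorem also says that the universal cover is contractible. Theorem~\ref{t:ccho} has no such clause, and the complex in it usually contains essential $2$--spheres. We prove large-scale contractibility, together with a sharp bound on the dimension.

\subsection{Motivation}

\subsubsection*{Metric graph theory}
Several classes of weakly modular graphs come with contractible complexes. Median graphs have CAT(0) cube complexes \cite{Ch00}, bridged graphs have systolic complexes \cite{Ch00,JS}, and further examples are constructed in \cite{CCHO}. Each construction uses properties special to its class. For arbitrary weakly modular graphs, \cite[Section 9.4]{CCHO} asks for a contractible, locally finite, invariant complex, and proposes to obtain one by repeatedly adding diagonals of squares.

\subsubsection*{Magnitude homology}
The closest earlier work is by Misawa, Nishimura, Saito, and Tanaka \cite{MNST}. They prove that finite weakly modular graphs have diagonal magnitude homology, and they add homological and algebraic equivalent conditions to Theorem~\ref{t:ccho}. Asao \cite{Asao} shows that for diagonal graphs coarse homology is computed by Borel--Moore path homology. These results do not bound the dimension: the chain complexes involved are in general nonzero in every degree, even for graphs of bounded degree.

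\subsubsection*{Geometric group theory}
Elder \cite{Elder} derived type $F_3$ from the falsification by fellow traveler property, a path-shortening condition related to (TC) and (QC). Finite-dimensional CAT(0) cube complexes have finite asymptotic dimension by Wright's theorem \cite{Wright}. Beyond this case much less is known. Blufstein, Chepoi, Gui, and Osajda obtained Property~A \cite{BCGO1} and finite Assouad--Nagata dimension \cite{BCGO2} for systolic complexes under restrictions on the shape of intervals. They list Property~A for general systolic complexes as open.

\subsection{Main results}
Write $P_r$ for the Rips complex at scale $r$.

In Section~\ref{s:conn} we treat arbitrary weakly modular graphs. We show that the $k$--skeleton of $P_r$ is null-homotopic in $P_{c_kr}$, where $c_k$ depends only on $k$ (Theorem~\ref{t:conn}). Hence groups acting geometrically on these graphs are of type $F_\infty$. This part is a homotopical counterpart of \cite{MNST}. Its combinatorial core is an argument of Bj\"orner and Wachs \cite{BW}.

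Section~\ref{s:rank} contains the main theorem (Theorem~\ref{t:main}). We introduce the \emph{rank} $\rho$ of a graph. For a weakly modular graph it is at most the maximum degree, and for a median graph it is the dimension of the cube complex. We prove that, for a countable weakly modular graph of finite rank, the whole of $P_r$ is null-homotopic in $P_{Cr}$ and maps with displacement at most $Cr$ into a fixed $\rho$--dimensional complex. Here $C$ depends only on $\rho$, and the dimension $\rho$ is best possible.

The key is a substitute for induction on hyperplanes: a weakly modular graph has a tree-decomposition each of whose bags lies near seven sets of smaller rank (Theorem~\ref{t:tree}). It also follows that no expander coarsely embeds in a weakly modular graph of finite rank. To our knowledge this is new even for systolic complexes and for Helly graphs of bounded degree.

In Section~\ref{s:note} we show that the diagonal extension of \cite{CCHO} does not terminate for the strong product of three lines.

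Our maps depend on a base-point. We do not obtain a contractible finite-dimensional complex that is invariant under automorphisms, and we do not obtain finite asymptotic dimension. Both questions remain open.

\section{Preliminaries}

\subsection{Basic notions}

\subsubsection*{Graphs}
Graphs $G=(V,E)$ are simple and connected, and need not be locally finite. We write $N_r(Y)$ for the set of vertices at distance at most $r$ from $Y$, and $B_r(x)=N_r(\{x\})$. Scales $r$ are positive integers. The \emph{interval} $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$.

For a vertex $u$, put $x\le_u y$ if $x\in I(u,y)$. This is a partial order, in which $y$ covers $x$ exactly when $x,y$ are adjacent and $d(u,y)=d(u,x)+1$. If $x\le_u y$, the order interval between them is $I(x,y)$. On the set of vertices above a vertex $v$, the orders $\le_u$ and $\le_v$ agree.

A nonempty set $D\subseteq V$ is \emph{rooted at $u$} if $I(u,x)\subseteq D$ for all $x\in D$. The root is part of the data of a rooted set. Balls and $V$ itself are rooted sets.

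A group acts \emph{geometrically} on a locally finite graph if it acts by automorphisms with finite vertex stabilizers and finitely many vertex orbits.

\subsubsection*{Complexes}
Let $\Sigma$ be the simplicial complex of all finite nonempty subsets of $V$. Write $\spn{Y}$ for its full subcomplex on $Y$, and $L^{(n)}$ for the $n$--skeleton of a complex $L$. The \emph{Rips complex} $P_r(Y)\subseteq\spn Y$ consists of the simplices of diameter at most $r$, with distances measured in $G$.

A continuous map $\varphi$ from a subcomplex of $\Sigma$ to $\Sigma$ is \emph{$a$--controlled} if $\varphi(\sigma)\subseteq\spn{N_a(\sigma)}$ for every closed simplex $\sigma$ of its domain. Controls add under composition. If $L\subseteq P_r(Y)$ and $\varphi\colon L\to\spn Y$ is $a$--controlled, then the linear homotopy from the inclusion to $\varphi$ is $a$--controlled and takes place in $P_{r+2a}(Y)$.

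As usual, $(-1)$--connected means nonempty. For nonempty $Y$, the complex $\spn Y$ is contractible and $\spn Y^{(n)}$ is $(n-1)$--connected. We use two standard facts \cite[Lemmas 10.1 and 10.3]{Bj}.
\begin{itemize}
\item \emph{Carrier lemma.} Suppose that each simplex $\sigma$ of $L$ is assigned a $(\dim\sigma-1)$--connected subcomplex $M_\sigma$ of a complex $M$, with $M_\tau\subseteq M_\sigma$ for $\tau\subseteq\sigma$. Then some map $L\to M$ sends each $\sigma$ into $M_\sigma$.
\item \emph{Gluing lemma.} The union of two $k$--connected subcomplexes with $(k-1)$--connected intersection is $k$--connected.
\end{itemize}

\subsection{Further notions}
In this subsection $G$ is weakly modular.

\begin{lemma}\label{l:transport}
Let $a,b\in I(c,z)$, where $a$ is adjacent to $c$ and $a\notin I(c,b)$. Then $b$ has a neighbor $b'\in I(b,z)$ such that $a\in I(c,b')$.
\end{lemma}

\begin{proof}
We use induction on $d(c,b)$. If $b=c$, take $b'=a$. Otherwise let $c_1$ be a neighbor of $c$ in $I(c,b)$, so that $c_1\neq a$. The vertices $a,c_1$ have a common neighbor $a_1$ with $d(a_1,z)=d(c,z)-2$. Indeed, take $a_1=z$ if $d(c,z)=2$, and apply (TC) or (QC) otherwise.

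We have $a_1,b\in I(c_1,z)$. Also $a_1\notin I(c_1,b)$, since otherwise $a\in I(c,b)$. By induction, $b$ has a neighbor $b'\in I(b,z)$ with $a_1\in I(c_1,b')$. Then $d(c,b')=d(c_1,b')+1=d(a_1,b')+2$, so $a\in I(c,b')$.
\end{proof}

\begin{lemma}\label{l:meet}
For all $u,x,y$ there is $m\in I(u,x)\cap I(u,y)$ with $d(m,x)\le d(x,y)$ and $d(m,y)\le d(x,y)$.
\end{lemma}

\begin{proof}
Quasi-medians in weakly modular graphs are equilateral \cite{Ch89}; see also \cite[Section 2.2.1]{CCHO}. That is, there are pairwise equidistant, possibly equal, vertices $u',x',y'$ such that each of $(u,u',x',x)$, $(u,u',y',y)$, $(x,x',y',y)$ lies in order on a geodesic. Take $m=u'$.
\end{proof}

\begin{definition}[Rank]
A pair $(x',y')$ is a \emph{side} of a pair $(x,y)$ if $x,x',y',y$ lie in this order on a geodesic (coincidences are allowed) and at least one of the following holds:
\begin{itemize}
\item[(S1)] $x'$ has a neighbor in $I(x',y)\setminus I(x',y')$;
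\item[(S2)] $y'$ has a neighbor in $I(x,y')\setminus I(x',y')$.
\end{itemize}
Let $\rk(x,y)$ be the largest $k$ for which there is a sequence $(x,y)=(x_0,y_0),\dots,(x_k,y_k)$ in which each pair is a side of the previous one. The \emph{rank} of $G$ is the supremum of $\rk(x,y)$ over all pairs. The \emph{rank} of a set $D$ rooted at $u$ is the supremum over the pairs $x\le_u y$ in $D$.
\end{definition}

A side is strictly shorter than the original pair, so $\rk(x,y)\le d(x,y)$. If $x\ne y$, then $(x,x)$ is a side of $(x,y)$. Hence the rooted sets of rank $0$ are the singletons.

\begin{lemma}\label{l:degree}
If all degrees of $G$ are at most $\Delta$, then $G$ has rank at most $\Delta$.
\end{lemma}

\begin{proof}
Take a sequence as in the definition and put $t=x_k$. The vertices $x_0,\dots,x_k,y_k,\dots,y_0$ lie in order on a geodesic. Let $A_i$ and $A_i'$ be the sets of neighbors of $t$ in $I(t,y_i)$ and in $I(t,x_i)$, respectively. Both sequences are nonincreasing, and $A_0\cap A_0'=\emptyset$.

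Suppose that step $i$ satisfies (S1), with a neighbor $a$ of $x_i$. Lemma~\ref{l:transport}, with $(c,b,z)=(x_i,t,y_{i-1})$, gives $t'\in A_{i-1}$ with $a\in I(x_i,t')$. As $a\notin I(x_i,y_i)$, we have $t'\notin A_i$. Symmetrically, (S2) gives $A_i'\ne A_{i-1}'$. Hence $k\le|A_0|+|A_0'|\le\Delta$.
\end{proof}

\begin{example}\label{ex:median}
The rank of a median graph is the dimension of its cube complex. The edge given by (S1) or (S2) is dual to a hyperplane that separates $x$ from $y$ and crosses every hyperplane separating $x'$ from $y'$. So a sequence of $k$ sides yields $k$ pairwise crossing hyperplanes. Conversely, a flag of faces of a $k$--cube yields a sequence of $k$ sides. In particular, the grid $\ZZ^\rho$ has rank $\rho$.
\end{example}

\section{Local-to-Global in Each Dimension}\label{s:conn}

In this section there is no assumption on degrees or rank.

\subsection{Main results}

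\begin{theorem}\label{t:conn}
For each $k\ge1$ there is a constant $c_k$ with the following property. If $D$ is a rooted set in a weakly modular graph, then the inclusion $P_r(D)^{(k)}\to P_{c_kr}(D)$ is null-homotopic for every $r$.
\end{theorem}

\begin{corollary}\label{c:finfty}
A group acting geometrically on a weakly modular graph is of type $F_\infty$. If $H$ is a finite locally weakly modular graph, then $\Xts(H)$ is the $2$--skeleton of an aspherical complex with finitely many cells in each dimension.
\end{corollary}

\begin{remark}
The aspherical complex cannot always be finite-dimensional. The quotient of the $8$--cube by the antipodal map is locally weakly modular, and its triangle-square complex has fundamental group $\ZZ/2$. This is why the dimension bound of Section~\ref{s:rank} is a statement about the cover.
\end{remark}

\subsection{Complexes of short chains}
Let $D$ be rooted at $u$, and write $\le$ for $\le_u$. For $n\ge1$, let $K_n(D)$ be the complex of chains $x_0<\dots<x_j$ in $D$ with $d(x_0,x_j)\le n$. It is a subcomplex of $P_n(D)$ of dimension at most $n$.

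The next lemma is the shelling argument for totally semimodular posets from \cite[Section 5]{BW}. Its homological form for whole intervals of finite graphs is contained in \cite{MNST}.

\begin{lemma}\label{l:open}
Let $x<y$ with $d(x,y)=n\ge2$, and let $A$ be a nonempty set of neighbors of $x$ in $I(x,y)$. Then the order complex of
\[
U(A)=\{z: a\le z<y\text{ for some }a\in A\}
\]
is $(n-3)$--connected.
\end{lemma}

\begin{proof}
For $n=2$ the set is nonempty. Let $n\ge3$, and assume the lemma for $n-1$. By compactness of spheres we may assume that $A$ is finite, and we use induction on $|A|$. If $|A|=1$, the complex is a cone.

Let $A=A'\sqcup\{b\}$ with $A'\ne\emptyset$. The complex of $U(A)$ is the union of those of $U(A')$ and $U(\{b\})$. Let $A''$ be the set of vertices $e\le y$ that cover $b$ and also cover some $a\in A'$. By Lemma~\ref{l:transport}, every $z\le y$ that is above $b$ and above some $a\in A'$ is above an element of $A''$. Therefore $A''\ne\emptyset$, and $U(A')\cap U(\{b\})$ is the set $U(A'')$ formed for the pair $b<y$. Its complex is $(n-4)$--connected, and the gluing lemma applies.
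\end{proof}

\begin{lemma}\label{l:K}
The complex $K_n(D)$ is $(n-1)$--connected. In particular, the inclusion $K_n(D)\to K_{n+1}(D)$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $m\ge2$. For $x<y$ in $D$ with $d(x,y)=m$, let $O_{xy}$ be the order complex of $I(x,y)\setminus\{x,y\}$. It is $(m-3)$--connected by Lemma~\ref{l:open}. The complex $K_m(D)$ is obtained from $K_{m-1}(D)$ by attaching, for each such pair, the join of the edge $xy$ with $O_{xy}$. This join is contractible. It is attached along the suspension of $O_{xy}$, which is $(m-2)$--connected. Up to homotopy, this amounts to attaching cells of dimension at least $m$ \cite[Corollary 4.16]{Hat}.

Hence the inclusion of $K_n(D)$ in $\bigcup_mK_m(D)$ is an isomorphism on $\pi_i$ for $i\le n-1$. The union is a cone with apex $u$. The last assertion follows since $\dim K_n(D)\le n$.
\end{proof}

\begin{lemma}\label{l:theta}
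For each $k\ge1$ there is a constant $a_k$ such that, for all $D$ and $r$, there is an $a_kr$--controlled map $P_r(D)^{(k)}\to K_k(D)$.
\end{lemma}

\begin{proof}
Put $a_0=0$ and $a_j=2^j(2a_{j-1}+1)$. To each $j$--simplex $\sigma$ of $P_r(D)$ we assign a vertex $m(\sigma)$ such that
\[
m(\sigma)\le x\ \text{ and }\ d(m(\sigma),x)\le a_jr\quad(x\in\sigma),\qquad m(\sigma)\le m(\tau)\quad(\tau\subseteq\sigma).
\]
Set $m(\{x\})=x$. For $j\ge1$, the vertices of $\sigma$ together with the vertices $m(\tau)$ of its $j+1$ facets form a set of diameter at most $(2a_{j-1}+1)r$. Applying Lemma~\ref{l:meet} $j$ times gives a common lower bound $m(\sigma)$ of the $m(\tau)$. Each application adds a vertex to the set and at most doubles its diameter, so the distance bound holds.

Put $D_\sigma=\bigcup_{x\in\sigma}I(m(\sigma),x)$. This subset of $D$ is rooted at $m(\sigma)$, and its order is the restriction of $\le$. Moreover $D_\sigma\subseteq N_{a_kr}(\sigma)$ when $\dim\sigma\le k$, and $D_\tau\subseteq D_\sigma$ for $\tau\subseteq\sigma$. By Lemma~\ref{l:K}, the carrier lemma applies to the subcomplexes $K_k(D_\sigma)$ of $K_k(D)$.
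\end{proof}

\subsection{Proofs of Theorem~\ref{t:conn} and Corollary~\ref{c:finfty}}
The inclusion of $P_r(D)^{(k)}$ is linearly homotopic in $P_{(2a_k+1)r}(D)$ to the map of Lemma~\ref{l:theta}. That map is null-homotopic in $K_{k+1}(D)\subseteq P_{k+1}(D)$ by Lemma~\ref{l:K}. This proves Theorem~\ref{t:conn} with $c_k=\max\{2a_k+1,k+1\}$.

Let $\Gamma$ act geometrically on a weakly modular graph. It acts on the contractible complex $\Sigma$ with finite cell stabilizers, and $\Sigma$ is the increasing union of the cocompact subcomplexes $P_r(V)$. Brown's criterion \cite[Theorems 2.2 and 3.2]{Br87} says that $\Gamma$ is of type $F_\infty$ if, for all $k$ and $r$, some inclusion $P_r(V)\to P_{r'}(V)$ is trivial on $\pi_k$. This holds by Theorem~\ref{t:conn}.

If $H$ is finite and locally weakly modular, then $\Gamma=\pi_1\Xts(H)$ is of type $F_\infty$ by Theorem~\ref{t:ccho}. Suppose that $\Xts(H)$ has been extended to a finite $n$--complex, $n\ge2$, with $(n-1)$--connected universal cover. Its $\pi_n$ is the top kernel of a finitely generated partial free resolution of $\ZZ$ over $\ZZ\Gamma$. This module is finitely generated \cite[Proposition VIII.4.3]{Br82}, so finitely many $(n+1)$--cells kill it. Induction on $n$ completes the proof. \qed

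\section{Graphs of Finite Rank}\label{s:rank}

The constants of Theorem~\ref{t:conn} grow with $k$. We now show that for graphs of finite rank only finitely many dimensions matter. Throughout this section, $G=(V,E)$ is a countable weakly modular graph.

\subsection{Main results}

\begin{theorem}\label{t:main}
For each $\rho\ge1$ there is a constant $C$ with the following property. Let $G$ have rank at most $\rho$, and let $D$ be a rooted set, for instance a ball or $V$. Then for every $r$:
\begin{itemize}
\item[(i)] there is a $Cr$--controlled map from $P_r(D)$ to the complex $K_\rho(D)$, which has dimension at most $\rho$;
\item[(ii)] the inclusion $P_r(D)\to P_{Cr}(D)$ is null-homotopic.
\end{itemize}
\end{theorem}

By (i), every Rips complex of $G$ has macroscopic dimension at most $\rho$ in the sense of Gromov \cite{Gr}. The dimension $\rho$ cannot be lowered (Remark~\ref{r:sharp}). Combining Theorem~\ref{t:main} with Theorem~\ref{t:ccho} and Lemma~\ref{l:degree} gives the local-to-global form.

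\begin{corollary}\label{c:ltg}
Let $H$ be a locally weakly modular graph whose degrees are at most $\Delta$. Then $\widetilde H$ is weakly modular and satisfies (i) and (ii) of Theorem~\ref{t:main} with $\rho=\Delta$.
\end{corollary}

Theorem~\ref{t:main} is proved by induction on the rank, using the following structure theorem.

\begin{theorem}\label{t:tree}
Let $D$ be a rooted set of finite rank $k\ge1$, and let $r\ge1$. There are a tree $T$ and subtrees $T_x$, $x\in D$, such that:
\begin{itemize}
\item[(i)] $T_\sigma=\bigcap_{x\in\sigma}T_x$ is nonempty for every simplex $\sigma$ of $P_r(D)$;
\item[(ii)] for every node $t$, the bag $Z_t=\{x\in D:t\in T_x\}$ lies in the $5r$--neighborhood of a union of at most seven rooted sets of rank at most $k-1$.
\end{itemize}
\end{theorem}

We give two applications. They hold in particular for every weakly modular graph with a geometric group action.

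\begin{corollary}\label{c:cd}
Let $G$ have finite rank $\rho$. If a group $\Lambda$ with a finite $K(\Lambda,1)$ coarsely embeds in $G$, then $\cd\Lambda\le\rho$. In particular, $\ZZ^{\rho+1}$ does not coarsely embed in $G$.
\end{corollary}

\begin{corollary}\label{c:exp}
For $\rho,L\ge1$ and $0<h\le1$ there are $R$ and $\varepsilon>0$ with the following property. Let $H$ be a graph on $N$ vertices in which every set $A$ with $|A|\le N/2$ has at least $h|A|$ neighbors outside $A$. If $G$ has rank at most $\rho$ and $f\colon V(H)\to V$ is $L$--Lipschitz, then some ball of radius $R$ contains the images of at least $\varepsilon N$ vertices. In particular, no expander family of bounded degree coarsely embeds in $G$.
\end{corollary}

\subsection{Walls}
In this subsection and the next, $D$ is rooted at $u$ and has finite rank $k\ge1$, and $\le$ means $\le_u$. For $v\in D$ and a set $S\subseteq D$ of vertices covering $v$, put
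\[
F(v,S)=\{t\in D: v\le t,\text{ and } w\not\le t\text{ for all }w\in S\}.
\]
This set is rooted at $v$. It has two \emph{walls}:
\begin{align*}
W^-(v)&=\{t\in D: v\le t,\text{ and $t$ covers a vertex that is not above $v$}\},\\
W^+(v,S)&=\{t\in F(v,S): t\text{ is covered by a vertex of }D\setminus F(v,S)\}.
\end{align*}

\begin{lemma}\label{l:walls}
Each wall is empty, or is rooted at $v$ and has rank at most $k-1$.
\end{lemma}

\begin{proof}
Let $y\in W^-(v)$ and $v\le x\le y$. Choose $y^-$ covered by $y$ with $v\not\le y^-$. Then $y^-\notin I(y,x)$. Lemma~\ref{l:transport}, with $(c,a,b,z)=(y,y^-,x,u)$, gives a vertex $x^-$ covered by $x$ with $x^-\le y^-$. This vertex is not above $v$, so $x\in W^-(v)$. Moreover, $y^-$ is a neighbor of $y$ in $I(x^-,y)\setminus I(x,y)$. Hence $(x,y)$ is a side of $(x^-,y)$. Since $x^-\le y$ is a pair in $D$, we get $\rk(x,y)\le k-1$.

Now let $y\in W^+(v,S)$ and $v\le x\le y$, so that $x\in F(v,S)$. Choose $y^+\in D$ covering $y$, and $w\in S$ with $w\le y^+$. Lemma~\ref{l:transport}, with $(c,a,b,z)=(v,w,x,y^+)$, gives a vertex $x^+$ covering $x$ with $w\le x^+\le y^+$. Thus $x\in W^+(v,S)$. Since $w\not\le y$, the vertex $x^+$ lies in $I(x,y^+)\setminus I(x,y)$. Hence $(x,y)$ is a side of $(x,y^+)$, and again $\rk(x,y)\le k-1$.
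\end{proof}

\begin{lemma}\label{l:boundary}
If $x\in F(v,S)$ and $y\in D\setminus F(v,S)$, then $x$ is within distance $2d(x,y)$ of $W^-(v)\cup W^+(v,S)$.
\end{lemma}

\begin{proof}
Suppose first that $v\not\le y$. Lemma~\ref{l:meet} gives $m\le x,y$ with $d(m,x)\le d(x,y)$, and $m$ is not above $v$. On a geodesic descending from $x$ to $m$, the last vertex above $v$ belongs to $W^-(v)$.

Suppose now that $v\le y$. Lemma~\ref{l:meet}, with base-point $v$, gives $m$ with $v\le m\le x,y$ and $d(m,x),d(m,y)\le d(x,y)$. Then $m\in F(v,S)$. A geodesic ascending from $m$ to $y$ stays in $D$, and its last vertex in $F(v,S)$ belongs to $W^+(v,S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tree}}
For each $v\in D$, list the vertices of $D$ that cover $v$ in a finite or infinite sequence. The \emph{greedy path} to $t\in D$ starts at $u$. From a vertex $p<t$ it moves to the first vertex in the list of $p$ that is below $t$. Let $F_v$ be the set of all $t\in D$ whose greedy path passes through $v$.

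If $t\in F_v$ and $v\le t'\le t$, then the greedy paths to $t$ and to $t'$ agree up to $v$. Indeed, at each step before $v$, the vertex chosen for $t$ is below $t'$, and every vertex below $t'$ is below $t$. In particular, initial segments of greedy paths are greedy, and $F_v$ is rooted at $v$.

Let $S_v$ be the set of vertices of $D$ that cover $v$ and are not in $F_v$. The set $F_v$ is defined by choices along the whole path from $u$ to $v$, but it has a description involving only the neighbors of $v$. A partition of this kind also underlies the reducive graphs of \cite{MNST}.

\begin{lemma}\label{l:greedy}
$F_v=F(v,S_v)$.
\end{lemma}

\begin{proof}
Since $F_v$ is rooted at $v$, it is contained in $F(v,S_v)$. Conversely, let $t\in D\setminus F_v$ with $v\le t$. The greedy paths to $t$ and to $v$ part at some vertex $p<v$, and continue to distinct vertices $a$ and $b$, respectively. As $b\le v\le t$, the vertex $a$ precedes $b$ in the list of $p$. Hence $a\not\le v$.

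By Lemma~\ref{l:transport}, some vertex $w$ covers $v$ and satisfies $a\le w\le t$. The greedy path to $w$ cannot move from $p$ to $b$, because $a$ is below $w$ and precedes $b$. So $w\notin F_v$. Thus $w\in S_v$ and $t\notin F(v,S_v)$.
\end{proof}

Let $v_1,v_2,\dots$ be the vertices of $F_v$ that cover $v$, in the order of the list of $v$. A vertex $t\in F_v\setminus\{v\}$ lies in $F_{v_j}$ exactly when $v_j$ is the first of them below $t$. By Lemma~\ref{l:greedy},
\begin{equation}\label{e:desc}
\bigcup_{j\ge i}F_{v_j}=F\bigl(v,S_v\cup\{v_1,\dots,v_{i-1}\}\bigr)\setminus\{v\}.
\end{equation}

Every vertex of $D\setminus\{u\}$ is $v_i$ for a unique pair $(v,i)$. Define a tree $T$ on $D$ with root $u$ as follows: the parent of $v_1$ is $v$, and the parent of $v_{i+1}$ is $v_i$. Each node has at most two children. The set consisting of $v_i$ and its descendants in $T$ is \eqref{e:desc}.

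Let $T_x$ be the smallest subtree of $T$ containing $D\cap B_r(x)$. If $\sigma$ is a simplex of $P_r(D)$, then every vertex of $\sigma$ is a node of $T_\sigma$. This proves (i).

For (ii), let $x\in Z_t$. Either $d(x,t)\le r$, or $t$ is an inner node of the path in $T$ between two vertices $y,y'\in D\cap B_r(x)$. In the second case, this path uses an edge from $t$ to a child. That edge cuts off a set $F(v,S)\setminus\{v\}$ as in \eqref{e:desc}, which contains, say, $y$ but not $y'$. If $y'=v$, then $d(x,v)\le r$. Otherwise $y'\notin F(v,S)$, and by Lemma~\ref{l:boundary} the vertex $x$ is within $5r$ of $W^-(v)\cup W^+(v,S)$.

Hence $Z_t$ lies within $5r$ of the union of $\{t\}$ and, for each child of $t$, the three sets $\{v\}$, $W^-(v)$, $W^+(v,S)$. By Lemma~\ref{l:walls}, the nonempty ones among these are rooted sets of rank at most $k-1$. \qed

\subsection{Proof of Theorem~\ref{t:main}}
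Call a set $Y\subseteq V$ \emph{$(n,c)$--narrow} if for every $r$ there is a $cr$--controlled map $P_r(Y)\to\Sigma^{(n)}$. All constants below are taken to be integers.

\begin{lemma}\label{l:union}
For each $c$ there is $c'$ with the following property. Let $Y_1,\dots,Y_7$ be $(n,c)$--narrow, and let $Z\subseteq N_r(Y_1\cup\dots\cup Y_7)$. Then there is a $c'r$--controlled map $P_r(V)\to\Sigma$ that sends $P_r(V)^{(n)}\cup P_r(Z)$ into $\Sigma^{(n)}$.
\end{lemma}

\begin{proof}
For $s\ge1$, a nearest-point map induces an $s$--controlled simplicial map $P_s(N_s(Y_j))\to P_{3s}(Y_j)$. Hence there is a $(3c+1)s$--controlled map $P_s(N_s(Y_j))\to\Sigma^{(n)}$. Extend it over the other simplices $\sigma$ of $P_s(V)$ by induction on the dimension. We take values in $\spn{N_{(3c+1)s}(\sigma)}$, and in its $n$--skeleton when $\dim\sigma\le n$. This gives a $(3c+1)s$--controlled map $\varphi_{j,s}\colon P_s(V)\to\Sigma$ that sends both $P_s(V)^{(n)}$ and $P_s(N_s(Y_j))$ into $\Sigma^{(n)}$.

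Let $\psi_0$ be the inclusion of $P_r(V)$ and $e_0=0$. Given an $e_{j-1}$--controlled map $\psi_{j-1}$, put
\[
s_j=2r+2e_{j-1},\qquad \psi_j=\varphi_{j,s_j}\circ\psi_{j-1},\qquad e_j=e_{j-1}+(3c+1)s_j.
\]
The composite is defined and is $e_j$--controlled. If a simplex $\sigma$ meets $N_r(Y_j)$, then $\psi_{j-1}(\sigma)\subseteq P_{s_j}(N_{s_j}(Y_j))$, so $\psi_j(\sigma)\subseteq\Sigma^{(n)}$. Each $\varphi_{j,s_j}$ preserves the $n$--skeleton. Hence $\psi_7$ is as required, and $e_7/r$ depends only on $c$.
\end{proof}

\begin{proposition}\label{p:narrow}
For each $k\ge0$ there is a constant $b_k$, independent of $G$, such that every rooted set of rank at most $k$ is $(k,b_k)$--narrow.
\end{proposition}

\begin{proof}
For $k=0$ the set is a singleton. Assume the statement for $n=k-1$, and let $D$ have rank $k$. Fix $r$, and take $T$, $T_\sigma$, $Z_t$ from Theorem~\ref{t:tree}. Put $L_t=P_r(Z_t)$, and put $L_e=L_t\cap L_{t'}$ for an edge $e=tt'$ of $T$. Consider the subcomplex
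\[
M=\bigcup_{t}\bigl(\{t\}\times L_t\bigr)\cup\bigcup_e\bigl(e\times L_e\bigr)=\bigcup_\sigma T_\sigma\times\sigma
\]
of $T\times P_r(D)$. We construct maps $P_r(D)\to M\to\Sigma^{(n+1)}$.

\smallskip
\emph{The first map.} For a simplex $\sigma$, let $M_\sigma=\bigcup_{\emptyset\ne\tau\subseteq\sigma}T_\tau\times\tau$, and choose a node $t_0\in T_\sigma$. Each $T_\tau$ in this union is a subtree containing $t_0$. So contracting $T$ along geodesics to $t_0$ retracts $M_\sigma$ by deformation onto $\{t_0\}\times\sigma$. By the carrier lemma, there is a map $\xi\colon P_r(D)\to M$ with $\xi(\sigma)\subseteq M_\sigma$ for all $\sigma$.

\smallskip
\emph{The second map.} Let $c'$ be the constant of Lemma~\ref{l:union} for $c=b_n$, and put
\[
a=5c'r,\qquad R=5r+2a,\qquad b=c'R.
\]
For each node $t$ we apply Lemma~\ref{l:union} twice to the sets of Theorem~\ref{t:tree}(ii), at scales $5r$ and $R$. This gives:
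\begin{itemize}
\item an $a$--controlled map $\alpha_t\colon L_t\to\Sigma^{(n)}$;
\item a $b$--controlled map $\beta_t\colon P_R(V)\to\Sigma$ sending $P_R(V)^{(n)}\cup P_R(N_a(Z_t))$ into $\Sigma^{(n)}$.
\end{itemize}
Define $\Psi$ on $\{t\}\times L_t$ to be $\beta_t$. To define $\Psi$ on $e\times L_e$ for $e=tt'$, we need a homotopy from $\beta_t$ to $\beta_{t'}$ on $L_e$.

Let $\lambda_s$, $s\in[0,1]$, be the linear homotopy from the inclusion of $L_e$ to $\alpha_t|_{L_e}$. It takes values in $P_R(N_a(Z_t))\cap P_R(N_a(Z_{t'}))$. Hence both $\beta_t\lambda_s$ and $\beta_{t'}\lambda_s$ take values in $\Sigma^{(n)}$.

Next, the restrictions of $\beta_t$ and $\beta_{t'}$ to $P_R(V)^{(n)}$ are joined by a $b$--controlled homotopy $\eta_s$ in $\Sigma^{(n+1)}$. It is built cell by cell: $\sigma\times[0,1]$ has dimension at most $n+1$, and $\spn{N_b(\sigma)}^{(n+1)}$ is $n$--connected. Since $\alpha_t(L_e)\subseteq P_R(V)^{(n)}$, we may concatenate
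\[
\beta_t\lambda_s,\qquad \eta_s\alpha_t,\qquad \beta_{t'}\lambda_{1-s}.
\]
This is an $(a+b)$--controlled homotopy from $\beta_t$ to $\beta_{t'}$ on $L_e$, with values in $\Sigma^{(n+1)}$.

We obtain $\Psi\colon M\to\Sigma^{(n+1)}$ with $\Psi(M_\sigma)\subseteq\spn{N_{a+b}(\sigma)}$. Thus $\Psi\xi$ is $(a+b)$--controlled, and $(a+b)/r$ depends only on $k$.
\end{proof}

We now prove Theorem~\ref{t:main}. Proposition~\ref{p:narrow} gives a $b_\rho r$--controlled map $P_r(D)\to\Sigma^{(\rho)}$. Composing it with the simplicial map induced by a nearest-point map $V\to D$, we get a $2b_\rho r$--controlled map into $P_{r'}(D)^{(\rho)}$, where $r'=(4b_\rho+1)r$. Composing further with the map of Lemma~\ref{l:theta}, we get a $C_0r$--controlled map $\psi\colon P_r(D)\to K_\rho(D)$, where $C_0=2b_\rho+a_\rho(4b_\rho+1)$.

The inclusion of $P_r(D)$ is linearly homotopic to $\psi$ in $P_{(2C_0+1)r}(D)$. By Lemma~\ref{l:K}, $\psi$ is null-homotopic in $K_{\rho+1}(D)\subseteq P_{\rho+1}(D)$. Both assertions follow with $C=\max\{2C_0+1,\rho+1\}$. \qed

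\subsection{Application I: cohomological dimension}

\begin{proof}[Proof of Corollary~\ref{c:cd}]
We may assume that $\rho\ge1$. Let $X$ be the universal cover of a finite simplicial $K(\Lambda,1)$. It is uniformly contractible: each bounded set contracts within a set whose diameter is bounded in terms of its own. A coarse embedding gives a simplicial map $f\colon X\to P_r(V)$ for some $r$. Let $\psi$ be the map of Theorem~\ref{t:main}(i). The image of $\psi f$ lies in the subcomplex $K'$ of $K_\rho(V)$ spanned by $N_{Cr}(f(X^{(0)}))$.

Send each vertex of $K'$ to a vertex of $X$ whose image is nearest to it. The vertex sets of simplices go to uniformly bounded sets. By uniform contractibility, this extends to a cellular map $g\colon K'\to X^{(\rho)}$ under which the simplices have uniformly bounded images. The map $g\psi f$ is at bounded distance from the identity of $X$. By uniform contractibility again, it is properly homotopic to the identity.

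So the identity of $H^j_c(X)$ factors through $H^j_c(X^{(\rho)})$, which vanishes for $j>\rho$. Finally, $H^j_c(X)=H^j(\Lambda;\ZZ\Lambda)$, and $\cd\Lambda$ is the largest $j$ for which this group is nonzero \cite[Propositions VIII.6.7 and VIII.7.5]{Br82}.
\end{proof}

\begin{remark}\label{r:sharp}
This proof uses only that every $P_r(V)$ has a controlled map into $\Sigma^{(\rho)}$. The grid $\ZZ^\rho$ has rank $\rho$ and $\cd\ZZ^\rho=\rho$. So, for every $\rho$, the target in Theorem~\ref{t:main}(i) cannot be replaced by a subcomplex of $\Sigma$ of smaller dimension.
\end{remark}

\subsection{Application II: expanders}

\begin{proof}[Proof of Corollary~\ref{c:exp}]
Suppose that a rooted set $D$ of rank $k\ge1$ satisfies $|f^{-1}(N_r(D))|\ge\delta N$. We find a rooted set $D'$ of smaller rank with $|f^{-1}(N_{r'}(D'))|\ge hN/56$, where $r'$ depends only on $r,\delta,h,L$. Starting from $D=V$, at most $\rho$ such steps lead to a singleton, which proves the corollary.

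In $H$, passing from a set to its $1$--neighborhood multiplies its size by at least $1+h$ as long as the size is at most $N/2$. After that, it divides the size of the complement by at least $1+h$. So for some $r_1=r_1(r,\delta,h,L)$, the set $Y=f^{-1}(N_{r_1}(D))$ has at least $(1-h/8)N$ vertices.

For $y\in Y$, let $g(y)\in D$ be nearest to $f(y)$. Adjacent vertices have $g$--images at distance at most $r_2=2r_1+L$. Apply Theorem~\ref{t:tree} at scale $r_2$. The subtrees $T_{g(y)}$ form a tree-decomposition of the subgraph $H[Y]$. Every tree-decomposition of a finite graph has a bag whose removal leaves components with at most half of the vertices \cite{RS}. Let $Z=g^{-1}(Z_t)$ be such a bag.

We claim that $|Z|\ge hN/8$. We may assume that $|Z|<N/4$. Then some union $A$ of components of $H[Y\setminus Z]$ satisfies $N/4\le|A|\le N/2$. The neighbors of $A$ outside $A$ lie in $Z$ or outside $Y$. Hence $|Z|+hN/8\ge hN/4$, as claimed.

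The set $f(Z)$ lies within $r'=r_1+5r_2$ of at most seven rooted sets of smaller rank. One of them serves as $D'$.
\end{proof}

\section{A Note on the Weakly Modular Complex}\label{s:note}

The construction proposed in \cite[Section 9.4]{CCHO} starts from $G$ and proceeds in rounds. Each round adds the diagonals of all induced $4$--cycles of the current graph that contain an edge of $G$. If the process stops, then $G$ has \emph{finite diagonal rank}, and its \emph{WM--complex} is the clique complex of the final graph. The last question of \cite{CCHO} asks whether the process stops for every uniformly locally finite weakly modular graph. It does not.

\begin{proposition}\label{p:king}
Let $G$ be the graph on $\ZZ^3$ in which points at $\ell_\infty$--distance $1$ are adjacent. Then $G$ is weakly modular and $26$--regular, and has infinite diagonal rank.
\end{proposition}

\begin{proof}
The balls of $G$ are boxes. So pairwise intersecting balls have a common vertex, which gives (TC) and (QC).

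Suppose that the process stops. Each round commutes with the automorphisms of $G$ and increases the maximal length of an edge by at most $1$. Hence two distinct points are adjacent in the final graph exactly when their difference lies in a finite set $Q\supseteq\{-1,0,1\}^3$. This set is invariant under signed permutations of the coordinates.

Let $a\in\{-1,0,1\}^3$ be nonzero, and let $\gamma$ be a signed permutation fixing $a$. We claim that
\[
p\in Q\quad\text{and}\quad p+\gamma p+a\in Q\qquad\Longrightarrow\qquad p+a\in Q.
\]
Otherwise $\gamma p+a\notin Q$ as well. Then $(0,a,a+\gamma p,-p)$ is an induced $4$--cycle of the final graph containing an edge of $G$, which is impossible. For $\epsilon=\pm1$, we use two cases of the claim:
\begin{itemize}
\item[(E)] if $(x,y,z)\in Q$ and $(0,2y+\epsilon,0)\in Q$, then $(x,y+\epsilon,z)\in Q$;
\item[(D)] if $(x,y,z)\in Q$ and $(x+y+\epsilon)(1,1,0)\in Q$, then $(x+\epsilon,y+\epsilon,z)\in Q$.
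\end{itemize}
They come from $\gamma(x,y,z)=(-x,y,-z)$ and $\gamma(x,y,z)=(y,x,-z)$, respectively.

From $(1,-1,1)$, rule (D) gives $(2,0,1)\in Q$, and then (E) gives $(2,1,1)\in Q$. By symmetry $(1,-1,2)\in Q$, and (D) gives $(2,0,2)\in Q$. Hence $(2,2,0)\in Q$.

From now on we work in the plane $z=0$. Let $A$ be the largest integer with $(j,0)\in Q$ for all $0\le j\le A$. Let $B$ be the largest integer with $(j,j)\in Q$ for all $0\le j\le B$. Then $A\ge1$ and $B\ge2$. Put $\alpha=\lceil A/2\rceil$. By (E), for fixed $x$, the set $Q$ contains either all or none of the points $(x,y)$ with $|y|\le\alpha$. It contains all of them when $|x|\le A$, and none when $x=A+1$.

If $A-\alpha+1\le B$, then (D) applied to $(A,-\alpha)$ gives $(A+1,1-\alpha)\in Q$, a contradiction. Therefore $A-\alpha\ge B$. It follows that $A\ge2B\ge B+2$ and $\alpha\ge B$, so $(B+2,-B)\in Q$. Rule (D) with $\epsilon=-1$ gives $(B+1,-B-1)\in Q$. By symmetry $(B+1,B+1)\in Q$, contrary to the choice of $B$.
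\end{proof}

Rips complexes avoid this obstruction. For a weakly modular graph of bounded degree they are invariant, locally finite, and finite-dimensional. By Theorem~\ref{t:main}, each is null-homotopic in a later one. We have not been able to take the two scales equal.

\begin{question}
Is $P_r(V)$ contractible for large $r$ in every weakly modular graph of bounded degree? Does every group acting geometrically on a weakly modular graph act properly and cocompactly on a contractible complex?
\end{question}

The maps of Proposition~\ref{p:narrow} have bounded displacement, but we have no bound on their Lipschitz constants. So they do not answer the following question.

\begin{question}
Does every weakly modular graph of finite rank have finite asymptotic dimension?
\end{question}

\begin{thebibliography}{BCGO2}

\bibitem[Asa]{Asao} Y.~Asao, \emph{Magnitude, path and coarse homology}, arXiv:2611.05972 (2026).

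\bibitem[Bj\"o]{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Vol.~2, Elsevier, 1995, 1819--1872.

\bibitem[BW]{BW} A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem[BCGO1]{BCGO1} M.~Blufstein, V.~Chepoi, H.~Gui, and D.~Osajda, \emph{Fit systolic groups, exactly}, arXiv:2602.16472 (2026).

\bibitem[BCGO2]{BCGO2} M.~Blufstein, V.~Chepoi, H.~Gui, and D.~Osajda, \emph{Assouad--Nagata dimension of systolic complexes with almost flat intervals}, arXiv:2611.05763 (2026).

\bibitem[Bro82]{Br82} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Bro87]{Br87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[CCHO]{CCHO} J.~Chalopin, V.~Chepoi, H.~Hirai, and D.~Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020), no.~1309; arXiv:1409.3892.

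\bibitem[Che89]{Ch89} V.~Chepoi, \emph{Classification of graphs by means of metric triangles}, Metody Diskret. Analiz. \textbf{49} (1989), 75--93.

\bibitem[Che00]{Ch00} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[Eld]{Elder} M.~Elder, \emph{Finiteness and the falsification by fellow traveler property}, Geom. Dedicata \textbf{95} (2002), 103--113.

\bibitem[Gro]{Gr} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional Analysis on the Eve of the 21st Century, Vol.~II, Birkh\"auser, 1996, 1--213.

\bibitem[Hat]{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[J\'S]{JS} T.~Januszkiewicz and J.~\'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[MNST]{MNST} R.~Misawa, Y.~Nishimura, T.~Saito, and Y.~Tanaka, \emph{Combinatorial criteria for diagonality in magnitude homology}, arXiv:2611.36993 (2026).

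\bibitem[RS]{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms \textbf{7} (1986), 309--322.

\bibitem[Wri]{Wright} N.~Wright, \emph{Finite asymptotic dimension for CAT(0) cube complexes}, Geom. Topol. \textbf{16} (2012), 527--554.

\end{thebibliography}

\end{document}
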